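\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Riesz}{\mathcal{R}}
\newcommand{\dif}{\,\mathrm{d}}

\title{The Polyharmonic Dirichlet Problem and Dyadic Summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hangelbroek and Lauve that solves the
Dirichlet problem for $\Delta^m$ in a half-space by $m$ layer potentials with
explicit densities. The densities are split into dyadic frequency bands. On
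each band the boundary conditions reduce to inverting a Gram matrix, and one
elementary estimate allows the bands to be summed. The proof needs slightly
less decay of the data than the original.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\ge2$ and $m>d/2$. Put $n=d-1$ and write
$x=(x',x_d)\in\R^n\times\R$. This article concerns the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\begin{cases}
\Delta^m u(x)=0, & x_d>0,\\
\lambda_k u=h_k, & k=0,\dots,m-1,
\end{cases}
\end{equation}
where $\lambda_k u(x')=(\Lambda_k u)(x',0)$ and
\[
\Lambda_k=
\begin{cases}
\Delta^{k/2}, & k\text{ even},\\
-\partial_d\,\Delta^{(k-1)/2}, & k\text{ odd}.
\end{cases}
\]
Let $\phi$ be the usual fundamental solution of $\Delta^m$ in $\R^d$. The
solutions of interest are sums of $m$ layer potentials,
\begin{equation}\label{eq:potential}
u=\sum_{j=0}^{m-1}V_jg_j,\qquad
V_jg(x)=(-1)^j\int_{\R^n}(\Lambda_j\phi)(x'-y,x_d)\,g(y)\dif y .
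\end{equation}
Thus the kernel of $V_j$ is obtained by applying $\lambda_j$ to $\phi(x-y)$
in the variable $y$.

Explicit solutions of polyharmonic Dirichlet problems go back to Boggio
\cite{Boggio}. For Poisson kernels in the half-space, see \cite{ADN} and
\cite{KNO}. The form \eqref{eq:potential} was studied by Hangelbroek and Lauve
\cite{HL}. Their main result \cite[Theorem 6.1]{HL} gives the densities $g_j$
in closed form, for data satisfying smoothness, decay and moment conditions.
Hangelbroek \cite{H} later treated bounded smooth domains by pseudodifferential
methods, with an added polynomial term. We know of no proof of the half-space
theorem other than the one in \cite{HL}.

That proof has three substantial parts. First, the boundary values of $V_jg_j$
are computed from a regularized Fourier integral for $\phi$, which requires
control of $\widehat g_j$ at the origin and at infinity. Second, the constant
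matrix $\M$ in the resulting symbol is shown to be invertible by counting
non-intersecting lattice paths. Third, the decay of the $g_j$ is derived from an
iterated, moment preserving decomposition in space.

We decompose in frequency instead. A single dyadic band sees neither the origin
nor infinity, so its boundary values come from a direct calculation. In the
right variable, that calculation displays $\M$ as a Gram matrix up to signs.
The only real estimate, Lemma~\ref{lem:dyadic}, bounds the sum of the
\emph{absolute values} of the bands. It therefore gives the decay of $g_j$ and
also justifies summing the boundary identities. We never need the moments of
$g_j$, the behavior of $\widehat g_j$ at the origin, or the values of the
entries of $\M$.

\subsection{Motivation and related work}
Representations with only $m$ layers are used to overcome boundary effects in
surface spline approximation \cite{HL,H}. The half-space is the model case, so
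it is useful to have a proof that can be checked quickly.

The formula for the densities, the Fourier multiplier viewpoint and the
preliminary Lemma~\ref{lem:regular} are due to \cite{HL}. Our tools are
classical. Positivity of symbols is a standard route to the invertibility of
single layer operators \cite{CW}, and positive definite moment matrices appear
in \cite[Section 9.1]{HL} for other boundary conditions. Subtracting a Taylor
polynomial to exploit vanishing moments is the method used for Riesz transforms
in \cite{Adams}, \cite{WCU} and \cite[Section 8]{HL}, and for Littlewood--Paley
pieces in \cite{FJ}. It is also suggested in \cite[Section 8]{HL} that atoms or
wavelets could supply the decomposition used there. Our contribution is to
arrange the argument so that one such estimate suffices. No result of these
papers is assumed.

\subsection{Solution}\label{sec:solution}
For $0\le j,k\le m-1$ define
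\begin{equation}\label{eq:M}
\M_{k,j}=\frac{(-1)^k}{2\pi}\int_{-\pi/2}^{\pi/2}e_k(\theta)e_j(\theta)\dif\theta,
\qquad
e_j(\theta)=s_j(\theta)\cos^{m-1-j}\theta,
\end{equation}
where $s_j=1$ for even $j$ and $s_j=\sin\theta$ for odd $j$. This is the matrix
of \cite{HL}; see Section~\ref{sec:gram}. Let $\Delta_n$ be the Laplacian on
$\R^n$, and let $\Riesz_\mu$ be the Riesz transform, with symbol
$i\xi_\mu/|\xi|$. The densities are
\begin{equation}\label{eq:densities}
g_j=\sum_{\mu=1}^n\Riesz_\mu\partial_\mu F_j,
\qquad
F_j=\sum_{\substack{0\le k\le m-1\\ j+k\text{ even}}}
(\M^{-1})_{j,k}\,\Delta_n^{\,m-1-(j+k)/2}\,h_k .
\end{equation}
In \cite{HL} the operator $\sum_\mu\Riesz_\mu\partial_\mu$ is denoted by
$\sqrt{-\Delta_{d-1}}$. Note that its symbol is $-|\xi|$.

\subsection{Outline}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:layers} computes
the boundary values of the layer potentials, and Section~\ref{sec:gram} shows
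that $\M$ is invertible. The main theorem is stated and proved in
Section~\ref{sec:main}, using an estimate established in
Section~\ref{sec:decay}. Section~\ref{sec:inverse}, which the proof does not
use, gives the entries of $\M^{-1}$. Section~\ref{sec:remarks} records some
extensions.

\section{Background and notation}\label{sec:background}

\subsubsection*{Weights}
Put $\ell(x)=\log(e+|x|)$ and, for $N,\delta\ge0$,
\[
w_{N,\delta}(x)=(1+|x|)^{-N}\ell(x)^{-\delta}.
\]
We use the same notation for scalar arguments. Since
$1+|x|\le(1+|x-z|)(1+|z|)$ and $\ell(x)\le\ell(x-z)(1+|z|)$, we have
\begin{equation}\label{eq:peetre}
w_{N,\delta}(x-z)\le(1+|z|)^{N+\delta}\,w_{N,\delta}(x).
\end{equation}
The letter $C$ denotes constants that may change from line to line.

\subsubsection*{Smoothness and moments}
We write $[f]_{\epsilon,x}=\sup_{0<|z|\le1}|z|^{-\epsilon}|f(x-z)-f(x)|$. The
space of polynomials on $\R^n$ of degree at most $L$ is $\Pi_L$, with
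$\Pi_L=\{0\}$ for $L<0$. The notation $f\perp\Pi_L$ means that $\int fp=0$ for
all $p\in\Pi_L$.

\subsubsection*{Fourier transform}
We use $\widehat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}\dif x$, extended to
tempered distributions. The Schwartz class on $\R^n$ is $\Sch$, and
\[
\Sch_0=\{\psi\in\Sch:\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})\}.
\]
For $\psi\in\Sch$ and $t>0$ put $\psi_t=t^{-n}\psi(\cdot/t)$, so that
$\widehat{\psi_t}(\xi)=\widehat\psi(t\xi)$. Sums over $t$ run through
$2^{\Z}=\{\dots,\frac12,1,2,\dots\}$.

\subsubsection*{The fundamental solution}
Up to a constant factor, $\phi(x)$ equals $|x|^{2m-d}$ for odd $d$ and
$|x|^{2m-d}\log|x|$ for even $d$; see \cite{ACL}. The factor is chosen so that
$\phi*\Delta^mW=W$ for all Schwartz functions $W$ on $\R^d$. Differentiation
gives
\begin{equation}\label{eq:phi}
|D^\beta\phi(x)|\le C_\beta\,|x|^{2m-d-|\beta|}\bigl(1+\bigl|\log|x|\bigr|\bigr),
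\qquad x\ne0 .
\end{equation}

\section{Layer potentials and their boundary values}\label{sec:layers}

Throughout, $0\le j,k\le m-1$. The boundary kernels are
$K_{k,j}(y)=(-1)^j(\Lambda_k\Lambda_j\phi)(y,0)$, for $y\in\R^n\setminus\{0\}$.

\subsection{Regularity}
The potential $V_j$ will be applied to the following densities.

\begin{condition}[Decay]\label{cond:decay}
The function $g$ is continuous, and $|g|\le Cw_{2m-1-j,\gamma}$ for some
$\gamma>2$.
\end{condition}

\begin{lemma}\label{lem:regular}
Let $g$ satisfy Condition~\ref{cond:decay}. Then $V_jg\in C^{2m-2-j}(\R^d)$,
and its derivatives up to this order may be taken under the integral sign. For
$x_d\ne0$ it is smooth and $\Delta^mV_jg=0$. Moreover
$\lambda_kV_jg=K_{k,j}*g$, and $|K_{k,j}|*w_{2m-1-j,\gamma}$ is finite
everywhere.
\end{lemma}

\begin{proof}
Let $j\le|\beta|\le2m-2$, and let $x$ range over a bounded set. By
\eqref{eq:phi} and \eqref{eq:peetre},
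\[
|D^\beta\phi(y,x_d)|\;w_{2m-1-j,\gamma}(x'-y)\le C
\begin{cases}
|y|^{1/2-n}, & 0<|y|\le1,\\
|y|^{-n}\ell(y)^{1-\gamma}, & |y|>1.
\end{cases}
\]
The right side is integrable on $\R^n$. Hence
$\int D^\beta\phi(y,x_d)\,g(x'-y)\dif y$ converges absolutely and is continuous
on $\R^d$. For $x_d\neq0$ the kernel in \eqref{eq:potential} is smooth and
annihilated by $\Delta^m$, and \eqref{eq:phi} permits differentiation under the
integral sign to any order. The derivatives of order at most $2m-2-j$ are
combinations of the integrals just considered, so they extend continuously
across $x_d=0$. Since $k\le 2m-2-j$, all the assertions follow.
\end{proof}

\subsection{The symbol away from the origin}
For $\xi\in\R^n\setminus\{0\}$ put
\begin{equation}\label{eq:symbol}
\sigma_{k,j}(\xi)=\M_{k,j}\,|\xi|\,(i|\xi|)^{j+k-2m}.
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $\psi\in\Sch_0$, and let $g$ satisfy Condition~\ref{cond:decay}. Then
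$K_{k,j}*(\psi*g)=\psi*(K_{k,j}*g)$, and the Fourier transform of this function
is $\sigma_{k,j}\,\widehat\psi\,\widehat g$.
\end{lemma}

\begin{proof}
By \eqref{eq:peetre}, $|\psi|*|g|\le Cw_{2m-1-j,\gamma}$. So
Lemma~\ref{lem:regular} and Fubini's theorem show that both functions equal
$(K_{k,j}*\psi)*g$. It remains to prove that $K_{k,j}*\psi$ is the Schwartz
function with Fourier transform $\sigma_{k,j}\widehat\psi$.

We first claim that
\begin{equation}\label{eq:V0}
V_0\psi(x)=(2\pi)^{-d}\int_{\R^d}
\frac{\widehat\psi(\xi')}{(i|\xi|)^{2m}}\,e^{i\langle x,\xi\rangle}\dif\xi .
\end{equation}
Convolve the right side in the variable $x_d$ with $\vartheta\in C_c^\infty(\R)$.
Since $\widehat\psi$ vanishes near $0$, the result is a Schwartz function $W$,
and $\Delta^mW=\psi\otimes\vartheta$. Hence $W=\phi*(\psi\otimes\vartheta)$,
which is the convolution of $V_0\psi$ with $\vartheta$ in $x_d$. Both sides of
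\eqref{eq:V0} are continuous and $\vartheta$ is arbitrary, so the claim holds.

By Lemma~\ref{lem:regular},
$K_{k,j}*\psi=(-1)^j(\Lambda_k\Lambda_jV_0\psi)(\cdot,0)$. As $j+k\le2m-2$, we
may differentiate \eqref{eq:V0} under the integral sign. Substitute
$\xi_d=|\xi'|\tan\theta$, so that $|\xi|=|\xi'|/\cos\theta$ and
$\mathrm{d}\xi_d=|\xi'|\dif\theta/\cos^2\theta$. The symbol of $\Lambda_k$ is
$(-i|\xi|)^ks_k(\theta)$. Therefore $\widehat\psi(\xi')$ is multiplied by
\[
\frac{(-1)^k}{2\pi}\int_\R(i|\xi|)^{j+k-2m}s_js_k\dif\xi_d
=|\xi'|\,(i|\xi'|)^{j+k-2m}\,\frac{(-1)^k}{2\pi}
\int_{-\pi/2}^{\pi/2}e_je_k\dif\theta=\sigma_{k,j}(\xi').\qedhere
\]
\end{proof}

\section{Invertibility of the matrix symbol}\label{sec:gram}

\begin{lemma}\label{lem:gram}
The matrix $\M$ is invertible. Both $\M_{j,k}$ and $(\M^{-1})_{j,k}$ vanish
when $j+k$ is odd.
\end{lemma}

\begin{proof}
The function $e_j$ has the parity of $j$, and those of equal parity involve
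distinct powers of $\cos\theta$. So the $e_j$ are linearly independent, and
their Gram matrix $\Gamma$ in
$L_2\bigl((-\frac\pi2,\frac\pi2),\frac{\mathrm{d}\theta}{2\pi}\bigr)$ is
invertible. By parity, $\Gamma$ splits into an even block and an odd block, and
hence so does $\Gamma^{-1}$. Finally, $\M=\operatorname{diag}((-1)^k)\,\Gamma$.
\end{proof}

\begin{remark}
For $j+k$ even, put $s=m-1-(j+k)/2$. Wallis' integrals give
\[
\M_{k,j}=2^{-2s-1}\binom{2s}{s}\quad(j,k\text{ even}),\qquad
\M_{k,j}=-\frac{2^{-2s-2}}{s+1}\binom{2s}{s}\quad(j,k\text{ odd}).
\]
These are the binomial and Catalan entries of \cite[Proposition 4.1]{HL}.
\end{remark}

\section{The layer potential solution}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that the functions $h_k\in C^{2m-1-k}(\R^n)$, $0\le k\le m-1$, satisfy
the following conditions:
\begin{enumerate}
\item there are $0<\epsilon<1$, $\delta>3$ and $C>0$ such that
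\[
|D^\alpha h_k(x)|+[D^\alpha h_k]_{\epsilon,x}\le C\,w_{k+|\alpha|,\delta}(x)
\qquad\text{for }x\in\R^n,\ |\alpha|\le2m-1-k;
\]
\item $F_j\perp\Pi_{2m-d-j-1}$ for $0\le j<\min(m,2m-d)$.
\end{enumerate}
Then each density $g_j$ in \eqref{eq:densities} satisfies
Condition~\ref{cond:decay} with $\gamma=\delta-1$. The function
$u=\sum_jV_jg_j$ belongs to $C^{m-1}(\R^d)$, is smooth for $x_d\ne0$, and solves
\eqref{eq:dirichlet}. No other densities satisfying Condition~\ref{cond:decay}
give a solution of \eqref{eq:dirichlet}.
\end{theorem}

This contains \cite[Theorem 6.1]{HL}. There the moment condition is the same,
$h_k\in C^{2m-1-k+\epsilon}$, and the $C^s$ seminorm of $h_k$ outside the ball
of radius $R$ is at most $Cw_{k+s,\delta}(R)$ for $0\le s\le 2m-1-k+\epsilon$,
with $\delta>4$. We may assume $\epsilon<1$, and the choices $s=|\alpha|$ and
$s=|\alpha|+\epsilon$ then give (1). Uniqueness can only be asserted within a
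class, since $x_d^m$ solves \eqref{eq:dirichlet} with zero data.

\begin{proof}
Choose $\kappa\in\Sch$ with $\widehat\kappa$ compactly supported and equal to
$1$ near $0$. Put $\chi(\xi)=\widehat\kappa(\xi)-\widehat\kappa(2\xi)$, and
define $r^\mu\in\Sch_0$ by $\widehat{r^\mu}(\xi)=i\xi_\mu|\xi|^{-1}\chi(\xi)$.
The bands of the densities are
\[
G_{j,t}=\sum_{\mu=1}^n r^\mu_t*\partial_\mu F_j,\qquad t\in2^\Z .
\]

\smallskip\noindent\emph{Step 1: The bands sum absolutely to $g_j$.}
Let $N=2m-1-j$, so that $N\ge m$ and $N-n=2m-d-j$. By (1),
\[
|F_j(x)|\le Cw_{N-1,\delta}(x),\qquad
|\partial_\mu F_j(x)|+[\partial_\mu F_j]_{\epsilon,x}\le Cw_{N,\delta}(x).
\]
For $p\in\Pi_{N-n}$, integrate $p\,\partial_\mu F_j$ by parts over $|x|<R$. The
boundary term is $O(\ell(R)^{-\delta})$, so
$\int p\,\partial_\mu F_j=-\int F_j\,\partial_\mu p$. This is zero by (2), or
trivially if $N\le n$. Thus $\partial_\mu F_j\perp\Pi_{N-n}$. By
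Lemma~\ref{lem:dyadic} below, $\sum_tG_{j,t}$ converges uniformly and
\begin{equation}\label{eq:majorant}
\sum_t|G_{j,t}|\le C\,w_{2m-1-j,\delta-1}.
\end{equation}
Since $2N>n$, we have $\partial_\mu F_j\in L_2$. The partial sums of
$\sum_t\chi(t\xi)$ telescope, and tend boundedly to $1$ for $\xi\neq0$. By
Plancherel's theorem, $\sum_tG_{j,t}=g_j$. So $g_j$ satisfies
Condition~\ref{cond:decay} with $\gamma=\delta-1$. Lemma~\ref{lem:regular} now
gives the regularity of $u$, the equation $\Delta^mu=0$, and the formula
$\lambda_ku=\sum_jK_{k,j}*g_j$.

\smallskip\noindent\emph{Step 2: The boundary values of one band.}
Apply Lemma~\ref{lem:symbol} with $\psi=r^\mu_t$ and $g=\partial_\mu F_j$. As
tempered distributions,
\begin{align*}
\Bigl(\sum_jK_{k,j}*G_{j,t}\Bigr)^{\wedge}
&=-|\xi|\,\chi(t\xi)\sum_j\sigma_{k,j}\,\widehat{F_j}\\
&=-|\xi|^2\chi(t\xi)\sum_{j,\nu}\M_{k,j}(\M^{-1})_{j,\nu}\,
(i|\xi|)^{k-\nu-2}\,\widehat{h_\nu}
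=\chi(t\xi)\,\widehat{h_k}.
\end{align*}
Each product is legitimate because $\chi\in C_c^\infty(\R^n\setminus\{0\})$.
Therefore
\begin{equation}\label{eq:band}
\sum_jK_{k,j}*G_{j,t}=\kappa_t*h_k-\kappa_{2t}*h_k .
\end{equation}

\smallskip\noindent\emph{Step 3: Summation.}
Sum \eqref{eq:band} over $t$. By \eqref{eq:majorant}, Lemma~\ref{lem:regular}
and dominated convergence, the left side sums to
$\sum_jK_{k,j}*g_j=\lambda_ku$. The right side telescopes. Since $h_k$ is
continuous and vanishes at infinity,
$\kappa_t*h_k(x)=\int\kappa(z)h_k(x-tz)\dif z$ tends to $h_k(x)$ as $t\to0$ and
to $0$ as $t\to\infty$. Hence $\lambda_ku=h_k$.

\smallskip\noindent\emph{Step 4: Uniqueness of the densities.}
Let $(f_j)$ be the difference of two families of densities that satisfy
Condition~\ref{cond:decay} and solve the problem. Then $\sum_jK_{k,j}*f_j=0$
for all $k$, so $\sum_j\sigma_{k,j}\widehat{f_j}=0$ on $\R^n\setminus\{0\}$ by
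Lemma~\ref{lem:symbol}. There the matrix $(\sigma_{k,j})$ is smooth, and it is
invertible by \eqref{eq:symbol} and Lemma~\ref{lem:gram}. So each $f_j$ is a
polynomial. It vanishes at infinity, and is therefore zero.
\end{proof}

\section{The entries of $\M^{-1}$}\label{sec:inverse}

In \cite[Section 7]{HL}, $\M^{-1}$ is obtained from the Cholesky factors of four
families of Hankel matrices. The classical inversion of a Gram matrix by
orthogonal polynomials (see, e.g., \cite{Zhang}) treats all cases together.
Recall the Chebyshev polynomials: $T_0=1$, $U_{-1}=0$, and
\[
T_p(x)=\frac p2\sum_{0\le\nu\le p/2}\frac{(-1)^\nu}{p-\nu}\binom{p-\nu}{\nu}(2x)^{p-2\nu},
\qquad
U_p(x)=\sum_{0\le\nu\le p/2}(-1)^\nu\binom{p-\nu}{\nu}(2x)^{p-2\nu},
\]
for $p\ge1$ and $p\ge0$ respectively. Let $I=\{1-m,3-m,\dots,m-1\}$. For
$p\in I$, let $a_{p,j}$ be the coefficient of $x^{m-1-j}$ in $T_{|p|}$ if $j$ is
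even, and in $U_{|p|-1}$ if $j$ is odd.

\begin{proposition}
If $j+k$ is even, then
$(\M^{-1})_{j,k}=2(-1)^j\sum_{p\in I}a_{p,j}\,a_{p,k}$.
\end{proposition}

\begin{proof}
For $p\in I$ we have
\[
e^{ip\theta}=T_{|p|}(\cos\theta)+i\operatorname{sgn}(p)\sin\theta\;U_{|p|-1}(\cos\theta)
=\sum_{j=0}^{m-1}A_{p,j}\,e_j(\theta),
\]
where $A_{p,j}=a_{p,j}$ for even $j$ and
$A_{p,j}=i\operatorname{sgn}(p)\,a_{p,j}$ for odd $j$. These $m$ exponentials
are orthogonal in the space used in Lemma~\ref{lem:gram}, and each has squared
norm $\frac12$. So $2A\Gamma A^*$ is the identity, and $\Gamma^{-1}=2A^*A$. Now
use $\M^{-1}=\Gamma^{-1}\operatorname{diag}((-1)^k)$.
\end{proof}

\section{Decay of the dyadic bands}\label{sec:decay}

We now prove the estimate used in Step 1.

\begin{lemma}\label{lem:dyadic}
Let $N\ge1$ be an integer, let $\delta>1$ and $0<\epsilon<1$, and put
$w=w_{N,\delta}$. Suppose that $|f(x)|+[f]_{\epsilon,x}\le w(x)$ on $\R^n$ and
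that $f\perp\Pi_{N-n}$. If $r\in\Sch$ and $\int r=0$, then $\sum_tr_t*f$
converges uniformly and
\[
\sum_{t\in2^\Z}|r_t*f(x)|\le C\,w(x)\,\ell(x).
\]
\end{lemma}

\begin{proof}
\emph{Small scales.} For every $z$ we have
$|f(x-z)-f(x)|\le2|z|^\epsilon(1+|z|)^{N+\delta}w(x)$. This follows from the
H\"older bound if $|z|\le1$, and from \eqref{eq:peetre} otherwise. So for $t<1$,
\begin{equation}\label{eq:small}
|r_t*f(x)|=\Bigl|\int r(z)\bigl(f(x-tz)-f(x)\bigr)\dif z\Bigr|\le Ct^\epsilon w(x).
\end{equation}

\smallskip\noindent\emph{Large scales.} Let $t\ge1$, $\rho=t+|x|$ and
$B=\{y:|y|\le\rho/2\}$. For $y\in B$ we have $t+|x-y|\ge\rho/2$. Since
$r\in\Sch$,
\begin{equation}\label{eq:derivs}
|(D^\alpha r_t)(x-y)|\le Ct\,(t+|x-y|)^{-n-|\alpha|-1}
\le Ct\rho^{-n-|\alpha|-1},\qquad y\in B.
\end{equation}
Put $q=\max(N-n+1,0)$. Let $P$ be the Taylor polynomial of degree $q-1$ of
$y\mapsto r_t(x-y)$ at $y=0$, with $P=0$ if $q=0$. Then $\int fP=0$, so
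\[
r_t*f(x)=\int_Bf(y)\bigl(r_t(x-y)-P(y)\bigr)\dif y
-\int_{\R^n\setminus B}f(y)P(y)\dif y
+\int_{\R^n\setminus B}f(y)\,r_t(x-y)\dif y .
\]
Because $q>N-n$ and $\delta>1$, polar coordinates give
\[
\int_B|y|^qw(y)\dif y\le C\rho^{n+q}w(\rho),\qquad
\int_{\R^n\setminus B}|y|^{a}w(y)\dif y\le C\rho^{n+a}w(\rho)\ell(\rho)
\quad(0\le a\le N-n).
\]
By \eqref{eq:derivs}, the Taylor remainder on $B$ is at most
$Ct\rho^{-n-q-1}|y|^q$, and the coefficients of $P$ of degree $a$ are at most
$Ct\rho^{-n-a-1}$. Hence the first two terms in the decomposition are at most
$C(t/\rho)\,w(\rho)\ell(\rho)$. The third is at most $\|r\|_1w(\rho/2)$.
Altogether,
\begin{equation}\label{eq:large}
|r_t*f(x)|\le C\,w(\rho)\Bigl(1+\frac t\rho\,\ell(\rho)\Bigr).
\end{equation}

\smallskip\noindent\emph{Summation.} The bounds \eqref{eq:small} and
\eqref{eq:large} give $\|r_t*f\|_\infty\le C\min(t^\epsilon,t^{-N})$, so the
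series converges uniformly. Put $X=1+|x|$. The terms with $t<1$ contribute at
most $Cw(x)$. If $1\le t\le X$, then $X\le\rho\le2X$. There are at most
$C\ell(x)$ such $t$, and their sum is at most $2X$, so these terms contribute at
most $Cw(x)\ell(x)$. If $t>X$, then $\rho\ge t$ and \eqref{eq:large} is at most
$Ct^{-N}\ell(x)^{1-\delta}$. These terms contribute at most
$CX^{-N}\ell(x)^{1-\delta}=Cw(x)\ell(x)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Derivatives of the densities}
For $|\alpha|\le j$, Step 1 applies equally to $D^\alpha\partial_\mu F_j$, with
$N=2m-1-j+|\alpha|$ and $|\alpha|$ further integrations by parts. Hence
$g_j\in C^j(\R^n)$ and $|D^\alpha g_j|\le Cw_{2m-1-j+|\alpha|,\delta-1}$. These
bounds are obtained, with $\delta-2$ in place of $\delta-1$, in the course of
the proof in \cite{HL}. We did not need them.

\subsection{Normal derivatives as data}
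Suppose that $\Lambda_k$ is replaced by $(-\partial_d)^k$, as in
\cite[Section 9.1]{HL}. Its symbol is $(-i|\xi|)^k\sin^k\theta$, so we take
$s_k=\sin^k\theta$ in \eqref{eq:M}. The functions
$e_j=\tan^j\theta\,\cos^{m-1}\theta$ are again linearly independent and have the
parity of $j$. Theorem~\ref{thm:main} therefore holds for these boundary
conditions, with the new matrix $\M$ and the same proof.

\begin{thebibliography}{99}

\bibitem{Adams}
E.~Adams, On weighted norm inequalities for the Riesz transforms of functions
with vanishing moments, \emph{Studia Math.} 78 (1984).

\bibitem{ADN}
S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions
of elliptic partial differential equations satisfying general boundary
conditions. I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{ACL}
N.~Aronszajn, T.~M. Creese and L.~J. Lipkin, \emph{Polyharmonic Functions},
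Clarendon Press, Oxford, 1983.

\bibitem{Boggio}
T.~Boggio, Sulle funzioni di Green d'ordine $m$, \emph{Rend. Circ. Mat. Palermo}
20 (1905), 97--135.

\bibitem{CW}
M.~Costabel and W.~L. Wendland, Strong ellipticity of boundary integral
operators, \emph{J. Reine Angew. Math.} 372 (1986), 34--63.

\bibitem{FJ}
M.~Frazier and B.~Jawerth, A discrete transform and decompositions of
distribution spaces, \emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem{H}
T.~Hangelbroek, On a polyharmonic Dirichlet problem and boundary effects in
surface spline approximation, arXiv:1708.09017.

\bibitem{HL}
T.~Hangelbroek and A.~Lauve, The polyharmonic Dirichlet problem and path
counting, arXiv:1305.5063. Numbering refers to the arXiv version.

\bibitem{KNO}
M.~Kunzinger, E.~A. Nigsch and N.~Ortner, Laplace transformation of
vector-valued distributions and applications to Cauchy--Dirichlet problems,
arXiv:1809.10444.

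\bibitem{WCU}
J.~P. Ward, K.~N. Chaudhury and M.~Unser, Decay properties of Riesz transforms
and steerable wavelets, arXiv:1301.2525.

\bibitem{Zhang}
R.~Zhang, Explicit inversions of certain matrices I, arXiv:0903.3805.

\end{thebibliography}

\end{document}
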